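# Universal Distances for Vietoris–Rips and Čech Persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Vietoris–Rips persistence diagram of a compact metric space is stable with respect to the Gromov–Hausdorff distance. We determine the largest distance on diagrams with this property. It is the bottleneck distance in positive degrees, and a more discriminative variant in degree 0. To prove this, we characterize the diagrams of compact metric spaces and realize any two of them by spaces that attain the stability bound. For finite diagrams the spaces can be chosen in Euclidean space, with prescribed Vietoris–Rips and Čech diagrams at once. This also identifies the universal distance for Čech persistence in every $\mathbb R^N$. Finally, we characterize Vietoris–Rips filtrations up to homotopy, and show that Gromov–Hausdorff stability of any homotopy invariant is equivalent to a stability property for filtered complexes.

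## 1 Introduction

Persistent homology is applied mainly to two kinds of input: real-valued functions and metric spaces. A metric space $X$ is studied through its *Vietoris–Rips complexes* $\mathrm{VR}_t(X)$, whose simplices are the finite subsets of diameter less than $t$. For compact $X$, the reduced homology of this filtration over a field $K$ is summarized by a graded *persistence diagram* $\operatorname{Dgm}(X)$. This diagram is *stable* [CCG+09, CdSO14]:

$$d_B(\operatorname{Dgm}(X),\operatorname{Dgm}(Y))\le 2\,d_{GH}(X,Y).\tag{1}$$

Here $d_B$ is the bottleneck distance and $d_{GH}$ is the Gromov–Hausdorff distance. For compact subsets of $\mathbb R^N$, the Čech diagram satisfies the same bound with the Hausdorff distance $d_H$ [CSEH07].

A distance is *universal* if it is the largest one satisfying such a bound. For functions, universal distances are known for sublevel set persistence [Les15], extended persistence [BBF20], Reeb graphs [BLM21], and persistent homotopy types [BL23]. These results exploit the freedom to prescribe a function cell by cell. A metric offers no such freedom. The triangle inequality couples different scales, and a feature in one degree tends to create features in others: already the circle has a bar in every odd degree [AA17]. To our knowledge, neither the set of possible diagrams nor the universal distance has been determined for metric spaces.

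In this paper we determine both. Call a graded diagram *admissible* if it is bounded, has only finitely many points at any given positive distance from the diagonal or farther, and has all its degree 0 points born at time 0. Let $d_B^0$ be the variant of the bottleneck distance in which a degree 0 point can only disappear at the origin, rather than anywhere on the diagonal. Precise definitions are given in Section 2.

**Theorem 1.1.** *A graded diagram is the Vietoris–Rips diagram of a compact metric space if and only if it is admissible. Inequality (1) holds with $d_B^0$ in place of $d_B$. For any two admissible diagrams $\mu,\nu$ there are compact metric spaces $X,Y$ with*
$$\operatorname{Dgm}(X)=\mu,\qquad \operatorname{Dgm}(Y)=\nu,\qquad 2\,d_{GH}(X,Y)=d_B^0(\mu,\nu).$$

The diagrams may be infinite, they are prescribed in all degrees simultaneously, and the spaces do not depend on $K$. For finite diagrams we can stay in Euclidean space.

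**Theorem 1.2.** *Let $N\ge3$, and let $\mu,\nu$ be finite admissible diagrams that are empty in degrees $\ge N$. Then there are compact sets $X,Y\subset\mathbb R^N$ such that the Vietoris–Rips and Čech diagrams of $X$ both equal $\mu$, those of $Y$ both equal $\nu$, and*
$$2\,d_H(X,Y)=2\,d_{GH}(X,Y)=d_B^0(\mu,\nu).$$

**Corollary 1.3.** *The distance $d_B^0$ is the largest stable distance on each of the following:*

1. *Vietoris–Rips diagrams of compact metric spaces, with respect to $2d_{GH}$;*
2. *Vietoris–Rips diagrams of finite metric spaces, with respect to $2d_{GH}$;*
3. *Čech diagrams of compact subsets of $\mathbb R^N$, for any $N\ge1$, with respect to $2d_H$;*
4. *Vietoris–Rips diagrams in degrees $<N$ of compact subsets of $\mathbb R^N$, with respect to $2d_H$.*

Our last result applies to all homotopy invariants, including homotopy groups and cohomology operations. An *anchored filtration* of a simplicial complex is a bounded monotone function $f\geq 0$ on its simplices that vanishes on the vertices.

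**Theorem 1.4.** *Let $f,g$ be anchored filtrations of a contractible simplicial complex $L$. Then there are bounded metric spaces $X_f,X_g$, compact if $L$ is finite, such that $2d_{GH}(X_f,X_g)\le\|f-g\|_\infty$ and*
$$\mathrm{VR}_t(X_f)\simeq\{f<t\},\qquad \mathrm{VR}_t(X_g)\simeq\{g<t\}$$
*through zigzags of weak equivalences natural in $t>0$. Consequently, a distance on persistent homotopy types is bounded by $2d_{GH}$ for all bounded metric spaces if and only if it is bounded by $\|f-g\|_\infty$ for all such $L,f,g$.*

Theorems 1.1 and 1.2 rest on one mechanism. We place two copies of a contractible domain at a slowly varying distance $w$ from each other. We then show that at every scale $t$ the Vietoris–Rips complex has exactly the homology of the suspension of $\{w<t\}$. This converts functions into metric spaces with no loss in the stability bound.

Two parallel segments were used in [CdSO14] to produce pathological Vietoris–Rips homology. Our realization of matchings by functions adapts the constructions of [Les15] and, in particular, the booklet of [BBF20]. The sharper bound in degree 0 is essentially known; compare [CM10, MZ22]. At a single scale, Euclidean Vietoris–Rips complexes are known to realize all finite homotopy types [AFV17]. Theorem 1.4 combines the representation of graphs by boxes [Rob69] with the description of Vietoris–Rips complexes by neighborhoods in injective spaces [LMO24].

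We do not determine the universal distance for geodesic spaces, for the class of finite subsets of $\mathbb R^N$, or for Vietoris–Rips diagrams of subsets of $\mathbb R^N$ in degrees $\ge N$.

## 2 Preliminaries

### 2.1 Persistence Diagrams of Metric Spaces

We write $B(x,r)$ for open balls. Recall that $2d_{GH}(X,Y)$ is the infimum, over all correspondences between $X$ and $Y$, of the *distortion* $\sup|\operatorname{dist}(x,x')-\operatorname{dist}(y,y')|$. A *distance* on diagrams means a pseudometric.

We allow pseudometric spaces in our constructions. Identifying points at distance zero induces homotopy equivalences of Vietoris–Rips complexes, natural in $t$: any section of the quotient map is simplicial, and the composite is contiguous to the identity.

For $X\subset\mathbb R^N$, the Čech complex $\check{\mathrm C}_t(X)$ consists of the finite subsets that lie in an open ball of radius $t/2$. With this normalization it has the same edges as $\mathrm{VR}_t(X)$.

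We consider the persistence modules $t\mapsto\tilde H_k(\mathrm{VR}_t(X))$, extended by zero for $t\le0$. For compact $X$, their structure maps from $s$ to $t>s$ have finite rank [CdSO14]. These ranks determine the persistence diagram [CdSGO16]. The same holds for Čech complexes. From the literature we use (1) and its Čech analogue in each positive degree [CdSO14].

**Definition 2.1.** A *graded diagram* is a family $\mu=(\mu_k)_{k\ge0}$ of multisets in $\{(b,d)\mid 0\le b<d<\infty\}$. It is *admissible* if:

1. its points lie in a bounded set;
2. for each $\varepsilon>0$, only finitely many points satisfy $d-b>\varepsilon$, counted with multiplicity over all degrees;
3. every point of $\mu_0$ has $b=0$.

For admissible $\mu$, let $a_1(\mu)\ge a_2(\mu)\ge\cdots$ be the death times in $\mu_0$, padded with zeros.

### 2.2 The Anchored Bottleneck Distance

**Definition 2.2.** A *matching* between admissible diagrams $\mu,\nu$ is a countable family of pairs $\big((b_n,d_n),(b_n',d_n')\big)$ of points in $\{0\le b\le d\}$, each pair having a degree $k_n$. We require that no pair has both members on the diagonal, and that the off-diagonal first and second members in degree $k$ enumerate $\mu_k$ and $\nu_k$, respectively. The *norm* of the matching is
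$$\sup_n\max\{|b_n-b_n'|,|d_n-d_n'|\}.$$
The matching is *anchored* if $b_n=b_n'=0$ whenever $k_n=0$. The infimum of the norms of all matchings is $d_B(\mu,\nu)$, and the infimum over anchored matchings is $d_B^0(\mu,\nu)$.

**Remark 2.3.** Removing a degree 0 point $(0,a)$ costs $a/2$ for $d_B$ and $a$ for $d_B^0$. Thus $d_B\le d_B^0\le2d_B$. The cheaper move passes through positive birth times, which no metric space can produce. This parallels the match with the diagonal that has to be excluded for extended persistence in [BBF20].

**Lemma 2.4.** *The infimum defining $d_B^0$ is attained, and*
$$d_B^0(\mu,\nu)=\max\Big\{\sup_n|a_n(\mu)-a_n(\nu)|,\ \sup_{k\ge1}d_B(\mu_k,\nu_k)\Big\}.$$

*Proof.* Suppose an anchored matching has norm $\delta$ and $a_n(\mu)>\delta$. Then the $n$ largest deaths of $\mu_0$ have partners with death at least $a_n(\mu)-\delta>0$. So $a_n(\nu)\ge a_n(\mu)-\delta$, and by symmetry the sorted matching is optimal in degree 0. In each positive degree, the bottleneck distance between locally finite diagrams is attained [CdSGO16, Chapter 5]. ∎

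**Proposition 2.5.** *For compact metric spaces $X,Y$, the diagram $\operatorname{Dgm}(X)$ is admissible and $d_B^0(\operatorname{Dgm}(X),\operatorname{Dgm}(Y))\le2d_{GH}(X,Y)$. Čech diagrams of compact subsets of $\mathbb R^N$ satisfy the same with $2d_H$.*

*Proof.* For $t>\operatorname{diam}X$ the complex is a full simplex, which gives condition 1. For $t>0$ it has finitely many components, and the structure maps are surjective on components. This gives condition 3, and condition 2 in degree 0. For positive degrees, choose a finite $X_0\subset X$ with $2d_{GH}(X,X_0)<\varepsilon/2$. By (1), the points with $d-b>\varepsilon$ inject into the finite diagram of $X_0$.

A correspondence of distortion $\delta$ induces a well-defined surjection $\pi_0\mathrm{VR}_t(X)\to\pi_0\mathrm{VR}_{t+\delta}(Y)$ for every $t>0$. Counting components gives $a_n(\operatorname{Dgm}Y)\le a_n(\operatorname{Dgm}X)+\delta$. Now apply symmetry, (1), and Lemma 2.4. The Čech case is identical. ∎

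## 3 Properties of Vietoris–Rips Complexes

We topologize a poset by declaring its downsets open. It then receives a natural weak equivalence from its order complex [McC66]. In particular, the face poset $\mathcal F(L)$ of a simplicial complex $L$ has the weak homotopy type of $L$.

**Lemma 3.1 (Open Relations).** *Let $U\subseteq A\times B$ be open. If every nonempty slice $\{b\mid(a,b)\in U\}$ is weakly contractible, then the projection of $U$ onto its image in $A$ is a weak equivalence.*

*Proof.* Consider a homotopy of a disc in $A$ with a lift to $U$ at time 0. Keeping the $B$-coordinate fixed lifts the homotopy for a short time, by openness and compactness. So the projection is a Serre microfibration. A Serre microfibration with weakly contractible fibers is a Serre fibration [Wei05, Lemma 2.2], and hence a weak equivalence. ∎

For an open cover $(U_i)$ whose nonempty finite intersections are contractible, apply this to both projections of $\{(\sigma,y)\mid y\in\bigcap_{i\in\sigma}U_i\}$. This gives the *nerve theorem*, in a form that is natural when the sets $U_i$ grow.

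Following the idea of [Hau95], call a nonempty metric space *crushable* if its identity is homotopic to a constant map through 1-Lipschitz maps.

**Lemma 3.2 (Homotopy Invariance).** *Let $h_\lambda\colon Z\to Z$ be a homotopy through 1-Lipschitz maps. Then $h_0$ and $h_1$ induce homotopic maps on every finite subcomplex of $\mathrm{VR}_t(Z)$. The same holds for $\check{\mathrm C}_t(Z)$ if each $h_\lambda$ extends to a 1-Lipschitz self-map of $\mathbb R^N$. In particular, if $Z$ is crushable, then $Z$ and $\mathrm{VR}_t(Z)$ are contractible.*

*Proof.* The simplices of a finite subcomplex satisfy the defining strict inequality with a uniform margin. So $h_\lambda$ and $h_{\lambda'}$ are contiguous on the subcomplex when $|\lambda-\lambda'|$ is small enough. ∎

**Proposition 3.3 (Two Sheets).** *Let $X=P\sqcup Q$ be a pseudometric space with $P,Q$ crushable and $\operatorname{dist}(P,Q)=0$. Suppose that for all $t>0$, all nonempty finite $\sigma\subset P$, and all $q\in Q$, the sets*
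$$Q_\sigma=Q\cap\bigcap_{p\in\sigma}B(p,t),\qquad P_q=P\cap B(q,t)$$
*are empty or crushable. Put*
$$Y_t=\{q\in Q\mid P_q\ne\emptyset\},\qquad \Pi_t=\{(p,q)\in P\times Q\mid\operatorname{dist}(p,q)<t\}.$$
*Then, naturally in $t>0$ and for all $k\geq0$,*
$$\tilde H_k(\mathrm{VR}_t(X))\cong\tilde H_{k-1}(Y_t)\cong\tilde H_{k-1}(\Pi_t).$$

*Proof.* Let $\mathcal A$ and $\mathcal B$ be the posets of simplices of $\mathrm{VR}_t(X)$ that meet $P$ and $Q$, respectively. Both are upsets, so their order complexes cover the barycentric subdivision. The map $\sigma\mapsto\sigma\cap P$ is a deformation retraction of $\mathcal A$ onto $\mathcal F(\mathrm{VR}_t(P))$. Hence $\mathcal A$ is contractible by Lemma 3.2, and so is $\mathcal B$. The Mayer–Vietoris sequence gives $\tilde H_k(\mathrm{VR}_t(X))\cong\tilde H_{k-1}(\mathcal C)$, where
$$\mathcal C=\mathcal A\cap\mathcal B\cong\{(\sigma,\tau)\in\mathcal F(\mathrm{VR}_tP)\times\mathcal F(\mathrm{VR}_tQ)\mid\tau\subset Q_\sigma\}\neq\emptyset.$$

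Define
$$\mathcal N=\{\sigma\in\mathcal F(\mathrm{VR}_tP)\mid Q_\sigma\ne\emptyset\},\qquad W=\{(\sigma,q)\in\mathcal N\times Q\mid q\in Q_\sigma\}.$$
The relations $\mathcal C$, $W$, and $\Pi_t$ are open. Consider the surjective projections
$$\mathcal C\longrightarrow\mathcal N\longleftarrow W\longrightarrow Y_t\longleftarrow\Pi_t .$$
Their fibers are $\mathcal F(\mathrm{VR}_tQ_\sigma)$, $Q_\sigma$, $\mathcal F(\mathrm{VR}_tP_q)$, and $P_q$, in this order. By Lemmas 3.2 and 3.1, all four projections are weak equivalences. They commute with the inclusions that arise when $t$ increases. ∎

**Lemma 3.4 (Satellites).** *Let $X$ be compact, $x_0\in X$, and $a_n\ge0$ a finite or null sequence. Adjoin points $z_n$ with*
$$\operatorname{dist}(z_n,x)=\max\{a_n,\operatorname{dist}(x_0,x)\},\qquad\operatorname{dist}(z_n,z_m)=\max\{a_n,a_m\}\quad(n\neq m).$$
*The resulting space is compact. Its diagram is $\operatorname{Dgm}(X)$ together with a degree 0 point $(0,a_n)$ for each $a_n>0$.*

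*Proof.* The space is the compact subset $(X\times0)\cup\{(x_0,a_ne_n)\}$ of $X\times c_0$ with the maximum metric. At scale $t$, the points with $a_n\ge t$ are isolated. Sending the other $z_n$ to $x_0$ is a simplicial retraction contiguous to the identity. ∎

## 4 Universality of the Bottleneck Distance

We first lift functions to metric spaces, and then lift matchings to pairs of functions. After that we carry out both steps in Euclidean space.

### 4.1 Lifting Functions

Let $(D,\rho)$ be a compact CAT(0) space. In such a space, balls are convex and the geodesic contraction to a point consists of 1-Lipschitz maps [BH99, Chapter II.2]. So star-shaped subsets are crushable.

Let $w\colon D\to[0,\infty)$ be $\frac12$-Lipschitz with $\min w=0$. Let $X_w=P\sqcup Q$ consist of two isometric copies of $D$, and for $p\in P$, $q\in Q$ set
$$\operatorname{dist}(p,q)=\max\Big\{\rho(p,q),\ w(p)+\tfrac12\rho(p,q)\Big\}.$$
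This expression is 1-Lipschitz in each variable and dominates $\rho$. These two facts give all triangle inequalities, so $X_w$ is a compact pseudometric space.

**Lemma 4.1.** *Naturally in $t>0$, we have $\tilde H_k(\mathrm{VR}_t(X_w))\cong\tilde H_{k-1}(\{w<t\})$. For two such functions $w,w'$, the identity correspondence between $X_w$ and $X_{w'}$ has distortion at most $\|w-w'\|_\infty$.*

*Proof.* The second claim is immediate. For the first we apply Proposition 3.3. Each $Q_\sigma$ is an intersection of $\rho$-balls, and so it is convex. When $p$ moves toward $q$ along a geodesic, neither $\rho(p,q)$ nor $w(p)+\frac12\rho(p,q)$ increases, because $w$ is $\frac12$-Lipschitz. So $P_q$ is nonempty exactly when $w(q)<t$, and it is then star-shaped about the copy of $q$. In particular, $Y_t=\{w<t\}$. ∎

### 4.2 Lifting Matchings

Fix a matching of finite norm $\delta$ between admissible diagrams, and consider its pairs of degree $k_n\ge1$. Choose $T>0$ bounding all their coordinates. The *spine* is the convex set
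$$S=\{(x,x')\in[0,T]^2\mid |x-x'|\le\delta\},$$
with twice the Euclidean metric. For each $n$, take a closed Euclidean ball $B_n\subset\mathbb R^{k_n}$ centered at $0$, of radius
$$r_n=2\max\{d_n-b_n,\ d_n'-b_n'\}>0.$$
Glue one of its boundary points to $(b_n,b_n')\in S$, and let $D$ be the resulting space with the path metric. It is CAT(0), being glued from CAT(0) spaces along points [BH99, Chapter II.11]. It is compact, because by admissibility only finitely many $r_n$ exceed any given positive number.

Define $w(x,x')=x$ and $w'(x,x')=x'$ on $S$. For $z\in B_n$ define
$$w(z)=d_n-(d_n-b_n)\frac{|z|}{r_n},\qquad w'(z)=d_n'-(d_n'-b_n')\frac{|z|}{r_n}.$$
Both functions are nonnegative and $\frac12$-Lipschitz, they vanish at $(0,0)$, and $\|w-w'\|_\infty\le\delta$.

**Lemma 4.2.** *For $0<s<t$, the map $\tilde H_{k-1}(\{w<s\})\to\tilde H_{k-1}(\{w<t\})$ has rank*
$$\#\{n\mid k_n=k,\ b_n<s,\ t\le d_n\}.$$
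*The analogous statement holds for $w'$.*

*Proof.* Let $J$ be the finite set of all $n$ with $b_n<s$ and $t\le d_n$. Let $A$ be the union of the convex set $S\cap\{w<s\}$ and the spheres $\partial B_n$ for $n\in J$. The reduced homology of $A$ has one generator in degree $k_n-1$ for each $n\in J$. Let $E$ be the union of $\{w<s\}$ and all balls $B_n$ with $b_n<s$ and $d_n<t$. Then
$$A\subset\{w<s\}\subset E\subset\{w<t\}.$$

For $n\in J$, both sublevel sets meet $B_n$ in an outer shell that misses the center. Retract these shells radially onto $\partial B_n$, and contract the other balls of $E$ to their gluing points. This deformation retracts $E$ onto $A$, and it is continuous because the radii tend to zero. So the rank is at most $\dim\tilde H_{k-1}(A)$.

Conversely, map $\{w<t\}$ to $\bigvee_{n\in J}\partial B_n$ by projecting the shells radially and collapsing everything else to the base point. On $A$ this map is a homology isomorphism, so the rank is at least $\dim\tilde H_{k-1}(A)$. ∎

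*Proof of Theorem 1.1.* Proposition 2.5 gives the necessity of admissibility and the stability bound. Given admissible $\mu,\nu$, choose an anchored matching of norm $\delta=d_B^0(\mu,\nu)$ by Lemma 2.4. By Lemmas 4.1 and 4.2, the spaces $X_w$ and $X_{w'}$ have diagrams $\mu$ and $\nu$ in positive degrees, and empty diagrams in degree 0.

Fix a base point in $P$. For each degree 0 pair $((0,d_n),(0,d_n'))$, adjoin a satellite with $a_n=d_n$ to $X_w$ and one with $a_n=d_n'$ to $X_{w'}$. By Lemma 3.4, the resulting spaces $X,Y$ have diagrams $\mu,\nu$. The identity correspondence still has distortion at most $\delta$, so $2d_{GH}(X,Y)\le\delta$. Stability forces equality. Taking $\mu=\nu$ shows that every admissible diagram is realized. ∎

### 4.3 Lifting to Euclidean Space

Let $D\subset\mathbb R^{N-1}$ be a box, and let $w\colon D\to[0,\infty)$ have a Lipschitz gradient and satisfy $\min w=0$. Put $v=w/2$ and fix $H>\max v$. Define
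$$P=\{(s,y)\mid s\in D,\ v(s)\le y\le H\},\qquad Q=\{(s,-y)\mid(s,y)\in P\},\qquad Z_w=P\cup Q.$$
These sets lie in the box $\Omega=D\times[-H,H]$, whose diameter we call $\ell$. There is $\kappa\geq0$ such that
$$v\big((1-\lambda)s_0+\lambda s\big)\le(1-\lambda)v(s_0)+\lambda v(s)+\kappa\,\lambda(1-\lambda)|s-s_0|^2\tag{2}$$
for all $s_0,s\in D$ and $\lambda\in[0,1]$. Dilating $D$ by a factor $R$ divides $\kappa$ by $R^2$, while $\ell$ grows at most linearly in $R$. After such a dilation we may therefore assume
$$2\kappa\ell\le1.\tag{3}$$

**Lemma 4.3.** *The intersection of $P$ with finitely many open balls centered in $\Omega$ is empty or crushable. The same holds for $Q$.*

*Proof.* Balls of radius greater than $\ell$ contain $\Omega$ and can be omitted. Let $x_0$ be a point of the intersection. Let $e$ be the last basis vector and $\pi$ the nearest point projection onto $\Omega$. Set
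$$h_\lambda(x)=\pi\big((1-\lambda)x_0+\lambda x+\kappa\alpha\,e\big),\qquad\alpha=\lambda(1-\lambda)|x-x_0|^2 .$$
Then $h_0$ is constant and $h_1$ is the identity. By (2), $h_\lambda$ maps $P$ into $P$. By (3), its Lipschitz constant on $P$ is at most $\lambda+2\kappa\ell\,\lambda(1-\lambda)\le1$.

Suppose $x,x_0\in B(c,r)$ with $c\in\Omega$ and $r\le\ell$. Then
$$|(1-\lambda)x_0+\lambda x-c|<\sqrt{r^2-\alpha}\le r-\frac{\alpha}{2r}\le r-\kappa\alpha .$$
Since $\pi$ does not increase the distance to $c$, we get $h_\lambda(x)\in B(c,r)$. ∎

**Lemma 4.4.** *Naturally in $t>0$,*
$$\tilde H_k(\mathrm{VR}_t(Z_w))\cong\tilde H_{k-1}(\{w<t\})\cong\tilde H_k(\check{\mathrm C}_t(Z_w)).$$

*Proof.* We first identify the space $\Pi_t$ of pairs $(p,q)\in P\times Q$ with $|p-q|<t$. Moving $p$ down and $q$ up does not increase their distance. So $\Pi_t$ deformation retracts to the pairs of the form $p=(s_1,v(s_1))$, $q=(s_2,-v(s_2))$.

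Next, for $\lambda\in[0,\frac12]$, replace $s_1$ and $s_2$ by $(1-\lambda)s_1+\lambda s_2$ and $\lambda s_1+(1-\lambda)s_2$, keeping $p$ and $q$ on the two graphs. Put $\alpha=\lambda(1-\lambda)|s_1-s_2|^2$. The squared horizontal distance decreases by $4\alpha$. By (2), the vertical distance increases by at most $2\kappa\alpha$. It stays below $\ell$, so its square increases by at most $4\kappa\ell\alpha\le2\alpha$. Thus $|p-q|$ never exceeds its initial value. Hence $\Pi_t$ deformation retracts onto
$$\{((s,v(s)),(s,-v(s)))\mid w(s)<t\}\cong\{w<t\}.$$
The first isomorphism now follows from Lemma 4.3 and Proposition 3.3, applied to the pseudometric space $P\sqcup Q$.

For the second, let $P^t$ and $Q^t$ be the open $t/2$-neighborhoods of $P$ and $Q$ in $\Omega$. The Čech complex is the nerve of the convex sets $B(x,t/2)\cap\Omega$ for $x\in Z_w$, so it is naturally equivalent to $P^t\cup Q^t$. Consider the open relations
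$$\{(p,y)\in P\times\Omega\mid|p-y|<t/2\},\qquad\{((p,q),y)\in(P\times Q)\times\Omega\mid|p-y|,|q-y|<t/2\}.$$
Their slices over $p$ and over $(p,q)$ are convex. Their nonempty slices over $y$ are contractible by Lemma 4.3. Lemma 3.1 gives $P^t\simeq P$ and $P^t\cap Q^t\simeq\Pi_t$, and likewise $Q^t\simeq Q$. Since $P$ and $Q$ are contractible, the Mayer–Vietoris sequence finishes the proof. ∎

*Proof of Theorem 1.2.* Choose an anchored matching of norm $\delta=d_B^0(\mu,\nu)$. Lemma A.1 realizes its pairs of positive degree by functions $w,w'$ on a box in $\mathbb R^{N-1}$ with $\|w-w'\|_\infty\le\delta$. Use the same $H$ and the same dilation for both. By Lemma 4.4, $Z_w$ and $Z_{w'}$ have the required diagrams in positive degrees and empty diagrams in degree 0. Moving points vertically shows $d_H(Z_w,Z_{w'})\le\delta/2$.

Attach the same long vertical segment to the top face of both sets. For each degree 0 pair $((0,d_n),(0,d_n'))$, remove an open interval of length $d_n$ from the segment of the first set, and a concentric one of length $d_n'$ from the segment of the second. Choose the centers far from each other and from the ends. By Lemma B.1, the resulting sets $X,Y$ have diagrams $\mu,\nu$ for both filtrations. Finally, stability and the construction give
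$$\delta\le2d_{GH}(X,Y)\le2d_H(X,Y)\le\delta.\qquad∎$$

### 4.4 Universality

*Proof of Corollary 1.3, parts 1, 3, and 4.* The distance $d_B^0$ is stable by Proposition 2.5. Let $d_*$ be any stable distance. In part 1, Theorem 1.1 gives $d_*\le d_B^0$ at once.

For parts 3 and 4 we consider only degrees $<N$. Čech diagrams vanish in the other degrees, being computed from open subsets of $\mathbb R^N$. First let $\mu,\nu$ be finite admissible diagrams.

- For $N\ge3$, Theorem 1.2 gives $d_*(\mu,\nu)\le d_B^0(\mu,\nu)$.
- For $N=1$, the segments with gaps from its proof suffice.
- For $N=2$, interpolate linearly along an optimal anchored matching. Divide the path into finitely many pieces, on each of which the degree 1 deaths have a fixed weak order. On each piece Lemma A.1 applies with $m=1$, so the construction for Theorem 1.2 goes through. The triangle inequality gives the same bound.

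Now let $X,Y\subset\mathbb R^N$ be compact, and choose finite subsets within Hausdorff distance $\varepsilon$. Their diagrams are finite, and differ from those of $X$ and $Y$ by at most $2\varepsilon$ in both $d_*$ and $d_B^0$. So $d_*\le d_B^0+8\varepsilon$ on the diagrams of $X$ and $Y$, for every $\varepsilon>0$. ∎

The same arguments apply if only some of the degrees are retained. In particular, in any single positive degree the ordinary bottleneck distance is universal in parts 1, 3, and 4.

## 5 Comparing Metric Spaces and Filtered Complexes

We now pass from homology to homotopy types. The construction also provides the finite models needed for the remaining part of Corollary 1.3.

*Proof of Theorem 1.4.* Choose $T>0$ with $f,g\le T$. For each simplex $\tau$ of positive dimension, choose a vertex $v_\tau\in\tau$. Let $E$ be the set of unordered pairs of distinct simplices of $L$. Define a weight $\omega\colon E\to[0,T]$ by
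$$\omega\{\sigma,\tau\}=\begin{cases}0&\text{if }\sigma=v_\tau,\\ f(\tau)&\text{for all other }\sigma\subsetneq\tau,\\ T&\text{if }\sigma,\tau\text{ are incomparable.}\end{cases}$$
Let $C_t$ be the clique complex of the graph $\{\omega<t\}$, whose vertices are all simplices of $L$.

For $0<t\le T$, the simplices with $f<t$ span the barycentric subdivision of $\{f<t\}$ in $C_t$. Any other simplex $\tau$ has positive dimension, since $f$ is anchored, and its only neighbor is $v_\tau$. For $t>T$, both $C_t$ and $\{f<t\}=L$ are contractible. So the inclusion of the subdivided complex $\{f<t\}$ into $C_t$ is a homotopy equivalence for every $t>0$.

Order each pair in $E$ arbitrarily. For a simplex $\sigma$, define a box $P_\sigma=\prod_{e\in E}I_{\sigma,e}\subset\ell_\infty(E)$ by
$$I_{\sigma,e}=\begin{cases}\{-\omega(e)/2\}&\text{if }\sigma\text{ is the first member of }e,\\ \{\omega(e)/2\}&\text{if }\sigma\text{ is the second member of }e,\\ [-T/2,T/2]&\text{otherwise.}\end{cases}$$
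Let $X_f=\bigcup_\sigma P_\sigma$. This set is bounded, and it is compact if $L$ is finite. We compute its open $t/2$-neighborhood from two convex covers.

The first cover consists of the balls of radius $t/2$ centered in $X_f$. Its nerve is $\mathrm{VR}_t(X_f)$, since every finite subset of $\ell_\infty(E)$ has circumradius equal to half its diameter.

The second cover consists of the $t/2$-neighborhoods of the boxes, and we claim that its nerve is $C_t$. If the neighborhoods indexed by a finite set $A$ intersect, then coordinate $e$ shows $\omega(e)<t$ for all $e\subset A$. Conversely, suppose these inequalities hold. Let $y_e$ be the point of $I_{\sigma,e}$ if $e\cap A=\{\sigma\}$, and let $y_e=0$ otherwise. Then $y$ lies in all these neighborhoods.

The nerve theorem gives $\mathrm{VR}_t(X_f)\simeq C_t\simeq\{f<t\}$, naturally in $t$. Construct $X_g$ with the same choices. Corresponding boxes are at Hausdorff distance at most $\|f-g\|_\infty/2$. This proves the first assertion, and one implication of the second.

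For the other implication we use the standard argument of [Mém17, BL23]. Given a correspondence between bounded spaces $X$ and $Y$, let $L$ be the full simplex on the correspondence. Let $f$ and $g$ be the diameters measured in $X$ and in $Y$. These are anchored filtrations whose sublevel complexes are naturally equivalent to $\mathrm{VR}_t(X)$ and $\mathrm{VR}_t(Y)$. Moreover, $\|f-g\|_\infty$ is at most the distortion. ∎

**Remark 5.1.** The homotopy interleaving distance is universal for sublevel set filtrations [BL23], but not for Vietoris–Rips filtrations. To see this, give the two vertices and the edge of an interval the values $(0,0,a)$ or $(0,a/2,a/2)$. These filtrations differ by $a/2$. They are equivalent to the Vietoris–Rips filtrations of two points at distance $a$ and of a single point. So the homotopy interleaving distance of this pair is at most $a/2$, while the stable distance $d_B^0$ equals $a$.

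*Proof of Corollary 1.3, part 2.* Let $d_*$ be stable on finite metric spaces. Let $\mu,\nu$ be the diagrams of finite spaces $X,Y$, and choose an anchored matching of norm $\delta=d_B^0(\mu,\nu)$.

For each pair take a simplex of dimension $k_n+1$, and let $L$ be the wedge of these simplices at one vertex each. Let $f$ equal $d_n$ on the $n$-th simplex, $b_n$ on its facet opposite the wedge point, and $0$ on all its other faces. Define $g$ likewise from $(b_n',d_n')$. Because the matching is anchored, so are $f$ and $g$. Their diagrams are $\mu$ and $\nu$, and $\|f-g\|_\infty\le\delta$.

Let $\varepsilon>0$ be smaller than all positive coordinates in $\mu$ and $\nu$. Choose a finite set $G\subset[-T/2,T/2]$ with gaps at most $\varepsilon$ that contains both endpoints and all numbers $\pm\omega(e)/2$, for both $f$ and $g$. Put
$$X_1=X_f\cap G^E,\qquad Y_1=X_g\cap G^E.$$
These spaces are finite, and $2d_{GH}(X_1,Y_1)\le\delta+2\varepsilon$.

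For $t>\varepsilon$, the sets $X_1$ and $X_f$ have the same $t/2$-neighborhood, and hence the same persistent homology on $(\varepsilon,\infty)$. Since $X$ is finite, the points of $\mu$ in positive degrees have positive births, which exceed $\varepsilon$. It follows that $\operatorname{Dgm}(X_1)=\mu+\xi$, where all points of $\xi$ have death at most $\varepsilon$.

Let $Z$ be $X_1$ with its metric truncated at $\varepsilon$. Then $\operatorname{Dgm}(Z)=\xi+\zeta$, where $\zeta$ consists of one degree 0 point $(0,\varepsilon)$ for each point of $\mu_0$. Vietoris–Rips diagrams add under metric wedge sums [AAG+20], so
$$\operatorname{Dgm}(X\vee Z)=\mu+\xi+\zeta.$$
By Lemma 3.4, we obtain the same diagram by adjoining satellites with $a_n=\varepsilon$ to $X_1$. The two enlarged spaces are finite, and lie within Hausdorff distance $\varepsilon$ of $X$ and $X_1$, respectively. Therefore $d_*(\mu,\operatorname{Dgm}(X_1))\le4\varepsilon$, and likewise for $\nu$ and $Y_1$. Altogether $d_*(\mu,\nu)\le\delta+10\varepsilon$, and $\varepsilon$ can be taken arbitrarily small. ∎

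## A Constructing Functions on a Box

**Lemma A.1.** *Let $\big((b_i,d_i),(b_i',d_i')\big)$, $i=1,\dots,n$, be pairs of points in $\{0\le b\le d\}$ at $\ell_\infty$-distance at most $\delta$, with degrees $1\le k_i\le m$. If $m=1$, assume that both sequences $(d_i)$ and $(d_i')$ are nondecreasing. Then there are a box $D\subset\mathbb R^m$ and functions $w,w'\colon D\to[0,\infty)$ such that:*

- *both have Lipschitz gradients and minimum $0$, and $\|w-w'\|_\infty\le\delta$;*
- *the diagram of $t\mapsto\tilde H_{k-1}(\{w<t\})$ consists of the off-diagonal points $(b_i,d_i)$ with $k_i=k$, and likewise for $w'$.*

*Proof.* We may assume $n\ge1$ by adding the pair $((0,0),(0,0))$. We first define a monotone function $F$ on the cells of a box that is subdivided into unit cubes.

For $m=1$, take $D=[0,n]$ and set $F(0)=0$, $F(i)=b_i$, and $F([i-1,i])=d_i$. The vertex $i$ is isolated for $b_i<t\le d_i$, and is connected to the vertex $0$ for $t>d_i$. So $F$ has the required diagram.

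For $m\ge2$, take $D=[0,2n]\times[0,1]^{m-1}$. Define pairwise disjoint cubes
$$\tau_i=\begin{cases}\{2i\}\times[0,1]\times0&\text{if }k_i=1,\\ [2i-1,2i]\times[0,1]^{k_i-1}\times0&\text{if }k_i\ge2,\end{cases}$$
and let $\sigma_i$ be the facet of $\tau_i$ on which the second coordinate is $1$. Let $A$ be the union of the segment $[0,2n]\times0$ with all proper faces of the $\tau_i$ other than the $\sigma_i$. This complex is contractible. Set $F=0$ on $A$, $F(\sigma_i)=b_i$, and $F(\tau_i)=d_i$. On all remaining cells set $F=T$, where $T$ exceeds all $d_i$ and $d_i'$. For $0<t\le T$, the classes of the spheres $\partial\tau_i$ with $b_i<t\le d_i$ form a basis of the reduced homology of $\{F<t\}$. For $t>T$, the complex is the whole box. Again $F$ has the required diagram.

To smooth $F$, use the partition of unity on the line given by
$$\beta_{[j,j+1]}(x)=\sin^2(\pi x)\,\mathbf 1_{[j,j+1]}(x),\qquad\beta_{\{j\}}(x)=\cos^2(\pi x)\,\mathbf 1_{[j-1/2,\,j+1/2]}(x).$$
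Summing over the cells $c=c_1\times\dots\times c_m$, put
$$w(x)=\sum_cF(c)\prod_{l=1}^m\beta_{c_l}(x_l).$$
This function has a Lipschitz gradient. On a closed cell $c$ it is at most $F(c)$, with equality at the center. Since $F$ is monotone, $w$ does not increase along rays from the center. Projecting radially in the cells with $F(c)\ge t$, in order of decreasing dimension, therefore deformation retracts $\{w<t\}$ onto $\{F<t\}$.

Define $F'$ and $w'$ in the same way from the second members of the pairs. Then $\|w-w'\|_\infty\le\|F-F'\|_\infty\le\delta$. ∎

## B Attaching a Segment with Gaps

**Lemma B.1.** *Let $Z\subset\mathbb R^N$ be compact and $x_0\in Z$, and let $u$ be a unit vector with $\langle x-x_0,u\rangle\le0$ for all $x\in Z$. Let $Z'$ be the union of $Z$ and a segment from $x_0$ in direction $u$, from whose interior open intervals of lengths $a_1,\dots,a_n>0$ with disjoint closures have been removed. Then, for both filtrations, the diagram of $Z'$ is that of $Z$ together with the degree 0 points $(0,a_i)$.*

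*Proof.* Fix $t>0$. No edge crosses a gap of length at least $t$. So it suffices to show that, if all gaps are shorter than $t$, the inclusion $Z\subset Z'$ induces an isomorphism on the homology of the complexes at scale $t$. Indeed, this statement applies to the part containing $Z$, and to each of the other parts with $Z$ replaced by a point. The inclusion is then an isomorphism in all positive degrees, and the degree 0 diagram follows by counting components.

We remove the pieces of the segment one at a time, starting with the outermost. Projections onto the half-spaces $\langle x-x_0,u\rangle\le c$ shrink this piece to its inner endpoint $z$ and fix everything else. By Lemma 3.2, this does not change the homology. If $z=x_0$, we are done.

Otherwise let $z'$ be the point on the other side of the adjacent gap. Then $|z-z'|<t$, and all remaining points $x\ne z$ satisfy $\langle x-z',u\rangle\le0$. We claim that $\sigma\cup\{z'\}$ is a simplex whenever $\sigma$ is a simplex containing $z$. The link of $z$ is then a cone, so $z$ can be deleted, and the induction continues.

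The claim is clear for $\sigma=\{z\}$. For the Vietoris–Rips complex it follows from $|x-z'|\le|x-z|$ for all $x\neq z$. For the Čech complex, let $c$ be the center of the smallest closed ball containing $\sigma\ne\{z\}$. It is a convex combination $\sum\lambda_xx$ of points of $\sigma$ on the boundary sphere. The vectors $x-c$ have equal length and $\sum\lambda_x(x-c)=0$, so $\lambda_z\le\frac12$. Hence $\langle c-z',u\rangle\le\frac12|z-z'|$, which gives $|c-z'|\le|c-z|$. So the ball also contains $z'$. ∎
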